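\documentclass[notitlepage,aps,pra,nofootinbib,10pt]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\idty}{\mathbbm{1}}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Qloc}{\mathcal{Q}_{\mathrm{loc}}}
\newcommand{\fred}[1]{\operatorname{ind}[#1]}
\newcommand{\fredP}[1]{\overrightarrow{\operatorname{ind}}[#1]}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the classification of chiral quantum walks at half period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cedzich, Geib, Werner and Werner that the half-step operators of chiral symmetric, essentially gapped quantum walks on a one-dimensional lattice are completely classified by five integers. Modulo compact operators, a half-step operator has a cosine-sine decomposition into three unitaries and an angle. Each unitary carries two Fredholm indices, and the six indices obey one linear relation. From this form we obtain a representative of every class, and a single formula for a path from the representative to any other member of the class. The proof uses only the spectral theorem and elementary Fredholm theory. It needs neither the decoupling theorem for quantum walks nor any analysis of the eigenspaces at $\pm1$.
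\end{abstract}

\maketitle

\section{Introduction}

Quantum walks and periodically driven lattice systems with a symmetry and a spectral gap fall into topological phases \cite{Kitagawa,LongVersion}. For chiral symmetry the evolution over a full period does not contain all the information about the phase. The symmetry determines the second half of a period from the first, and the natural object is the evolution $F$ over half a period. It gives rise to two Floquet operators, the timeframes, whose invariants together predict the edge states at $+1$ and at $-1$ \cite{AsbothObuse}. For translation invariant drivings these invariants are expressed by winding numbers of the blocks of $F$ in the chiral eigenbasis \cite{ATD}.

Cedzich, Geib, Werner and Werner \cite{CGWW} classified the operators $F$ without assuming translation invariance. Their main theorem says that five Fredholm indices label the connected components, and that all values occur. Their proof deforms $F$ in several stages, keeps track of the kernels and cokernels of the four blocks, and relies on the decoupling theorem of \cite{LongVersion}.

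The aim of this paper is to prove the same theorem, under the same assumptions, by a much shorter argument. Locality, the gap condition and the indices depend only on the image of $F$ in the Calkin algebra. There the blocks have no kernels, and $F$ factorizes into three unitaries and a rotation. We adjust the three unitaries by exponentials which act separately on the two half-chains. One further logarithm then corrects both the rotation angle and the compact error made along the way.

In Sect.~\ref{sec:setting} we fix the setting, review earlier work and state the theorem. Sect.~\ref{sec:halfstep} contains three short lemmas, and Sect.~\ref{sec:proof} the proof of the theorem.

\section{Setting and main result}\label{sec:setting}

\subsection{Walks and timeframes}

The setting is that of \cite{CGWW}. The Hilbert space is $\HH=\bigoplus_{x\in\Ir}\HH_x$, with non-zero finite dimensional cells whose dimensions may vary arbitrarily. The \textbf{chiral symmetry} $\gamma$ is a self-adjoint unitary which preserves every cell and has the eigenvalues $+1$ and $-1$ with equal multiplicity in it. Identifying the two eigenspaces cell by cell, we write $\HH=\LL\oplus\LL$. Then $\gamma$ and a unitary $F$ on $\HH$ take the form
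\begin{equation}\label{eq:blocks}
  \gamma=\begin{pmatrix}\idty&0\\0&-\idty\end{pmatrix},\qquad
  F=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
We call $A,B,C,D$ the \textbf{chiral blocks} of $F$. Its \textbf{timeframes} are $W=\gamma F^*\gamma F$ and $W'=F\gamma F^*\gamma=FWF^*$. Both on $\HH$ and on $\LL$ we write $P$ for the projection onto the cells $x\geq0$, and $P^\perp=\idty-P$. The \textbf{half-chains} $P\LL$ and $P^\perp\LL$ are infinite dimensional.

A \textbf{half-step walk} is a unitary $F$ with the following two properties.
\begin{itemize}
\item \textbf{Essential locality:} the commutator $[F,P]$ is compact.
\item \textbf{Gap condition:} $\pm1$ are not in the essential spectrum of $W$ (equivalently, of $W'$), i.e., $W-\idty$ and $W+\idty$ are Fredholm operators.
\end{itemize}

We write $\fred T=\dim\ker T-\dim\ker T^*$ for the Fredholm index. An operator $T$ on $\LL$ with $[T,P]$ compact differs by a compact operator from $T_L\oplus T_R$, the direct sum of its compressions to $P^\perp\LL$ and $P\LL$. If $T$ is Fredholm, so are $T_L$ and $T_R$, and the \textbf{right index} of $T$ is $\fredP T=\fred{T_R}=\fred{PTP+P^\perp}$. Moving the cut changes $P$ by a finite rank operator, so none of these notions depends on the position of the cut.

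\subsection{Review of earlier work}

The completeness proof in \cite[Sect.~V]{CGWW} first splits $F$ into three summands according to the kernels and cokernels of its blocks. It flattens the infinite dimensional summand by passing to polar isometries, whose locality is checked separately. It then removes the right indices with shifts and applies the homotopy classification of essentially local unitaries, which is derived from the decoupling theorem \cite[Thm.~VII.4]{LongVersion}. Finally it moves finite dimensional blocks between the summands until the kernel dimensions match. The examples realizing all indices also use the decoupling theorem. We know of no other proof of the classification.

We keep two ideas from \cite{CGWW}. One is the gap criterion, which we repeat with its proof as Lemma~\ref{lem:gap}. The other is the observation, made in the flattening construction \cite[Lem.~V.2]{CGWW}, that a unitary with invertible blocks is determined by $|A|$ and three polar isometries. This is a case of the classical cosine-sine decomposition \cite{Halmos,DavisKahan,PaigeWei}. The relation of chiral unitaries to pairs of projections is developed in \cite{Bourne}. The first part of Lemma~\ref{lem:lift} is also classical \cite{BDF}. The connected components of the essentially local unitaries were determined in \cite{CHO}. Chung and Shapiro \cite{CS1} obtain them by factorizing a unitary of vanishing right index into one that commutes with $P$ and one with a spectral gap, and our final step is modelled on that factorization.

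What is new here is to take the cosine-sine decomposition in the Calkin algebra, and to return to $\HH$ by the single path \eqref{eq:path}. This replaces all the stages listed above. No result of the papers just cited is assumed below.

\subsection{Result}

\begin{thm}[{\cite[Thm.~II.1]{CGWW}}]\label{thm:complete}
The chiral blocks of a half-step walk $F$ are Fredholm operators, and the quintuple
\begin{equation}\label{eq:quintuple}
  I(F)=\bigl(\fred A,\fred B,\fredP A,\fredP B,\fredP C\bigr)\in\Ir^5
\end{equation}
has the following properties.
\begin{itemize}
\item[(1)] $I$ is constant on norm continuous paths of half-step walks. If $F'$ is unitary and $F'-F$ is compact, then $F'$ is a half-step walk and $I(F')=I(F)$.
\item[(2)] $I$ takes every value in $\Ir^5$.
\item[(3)] Half-step walks with the same value of $I$ are joined by a norm continuous path of half-step walks.
\end{itemize}
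\end{thm}

\section{The half-step operator modulo compact operators}\label{sec:halfstep}

For any Hilbert space, $q$ denotes the quotient map onto its Calkin algebra, the C*-algebra of bounded operators modulo compact ones. We write $\Arg$ for the argument function on the unit circle with values in $(-\pi,\pi]$. Apart from the polar decomposition we use only the following textbook facts \cite[Chs.~VIII, IX, XI]{Conway}.
\begin{itemize}
\item[(T1)] $T$ is Fredholm iff $q(T)$ is invertible. The index is locally constant, is additive under products and direct sums, and depends only on $q(T)$. We therefore also write $\fred{q(T)}$ for it.
\item[(T2)] Every unitary operator $U$ equals $e^{i\Arg U}$, where $\Arg U$ is self-adjoint with norm at most $\pi$. If $V$ is normal and $g$ is continuous on the spectrum of $V$, then $q(g(V))=g(q(V))$.
\item[(T3)] If $V$ is normal and $V-\lambda\idty$ is Fredholm, then $\lambda$ is not an accumulation point of the spectrum of $V$.
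\end{itemize}

Let $\QQ$ be the Calkin algebra of $\LL$, so that the Calkin algebra of $\HH$ is $M_2(\QQ)$. The elements of $\QQ$ commuting with $q(P)$ form a unital C*-algebra $\Qloc$. We denote the images of $A,B,C,D$ in $\QQ$ by $a,b,c,d$.

\subsection{Gap and indices}

\begin{lem}\label{lem:gap}
A unitary $F$ is a half-step walk iff $a,b,c,d$ are invertible elements of $\Qloc$.
\end{lem}

\begin{proof}
Essential locality says exactly that $a,b,c,d\in\Qloc$. Moreover, $W\mp\idty=\gamma F^*\gamma\,(F\mp\gamma F\gamma)$, where $\gamma F^*\gamma$ is unitary and
\begin{equation}
  F-\gamma F\gamma=2\begin{pmatrix}0&B\\C&0\end{pmatrix},\qquad
  F+\gamma F\gamma=2\begin{pmatrix}A&0\\0&D\end{pmatrix}.
\end{equation}
So the gap condition holds iff all four blocks are Fredholm.
\end{proof}

For an invertible element $y=q(T)$ of $\Qloc$ we combine the two indices into
\begin{equation}
  \nu(y)=\bigl(\fred T,\fredP T\bigr)=\bigl(\fred{T_L}+\fred{T_R},\,\fred{T_R}\bigr)\in\Ir^2 .
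\end{equation}
This does not depend on the choice of $T$. Since $y=q(T_L\oplus T_R)$, we have $\nu(yy')=\nu(y)+\nu(y')$ and $\nu(y^*)=-\nu(y)$. In particular, $\nu$ vanishes on self-adjoint invertible elements. Every pair of integers is the value of $\nu$ on some unitary of $\Qloc$: take $T_L$ and $T_R$ to be powers of a unilateral shift, or of its adjoint, on the respective half-chain.

\subsection{Lifting unitaries}

\begin{lem}\label{lem:lift}
\begin{itemize}
\item[(1)] A unitary element $y$ of a Calkin algebra with $\fred y=0$ is the image of a unitary operator.
\item[(2)] A unitary $y\in\Qloc$ with $\nu(y)=0$ equals $q(e^{iX})$ for a self-adjoint $X$ with $[X,P]=0$ and $\norm X\leq\pi$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $y=q(T)$, with polar decomposition $T=U|T|$. Then $q(|T|)=|y|=\idty$, so $q(U)=y$. The partial isometry $U$ maps $(\ker T)^\perp$ onto $(\ker T^*)^\perp$, and the two kernels have the same finite dimension. Adding an isometry from $\ker T$ onto $\ker T^*$ makes $U$ unitary without changing $q(U)$.

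(2) We have $y=q(T_L\oplus T_R)$, where $q(T_L)$ and $q(T_R)$ are unitary with index zero. By (1), $y=q(U_L\oplus U_R)$ with unitaries $U_L,U_R$. Take $X=\Arg U_L\oplus\Arg U_R$.
\end{proof}

\subsection{Standard form}

For self-adjoint $\theta$ consider the unitary
\begin{equation}
  R(\theta)=\exp\begin{pmatrix}0&-\theta\\ \theta&0\end{pmatrix}
  =\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
It satisfies $R(\theta)R(\theta')=R(\theta+\theta')$ whenever $\theta$ and $\theta'$ commute. We call $(u,v,w,\theta)$ \textbf{admissible} if $u,v,w\in\Qloc$ are unitary and $\theta\in\Qloc$ is self-adjoint with spectrum in the open interval $(0,\pi/2)$. For such data we define the unitary
\begin{equation}\label{eq:Phi}
  \Phi(u,v,w,\theta)=\begin{pmatrix}u&0\\0&v\end{pmatrix}R(\theta)\begin{pmatrix}\idty&0\\0&w\end{pmatrix}
  =\begin{pmatrix}u\cos\theta&-u(\sin\theta)w\\ v\sin\theta&v(\cos\theta)w\end{pmatrix}\in M_2(\Qloc).
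\end{equation}

\begin{lem}\label{lem:standard}
A unitary $F$ is a half-step walk iff $q(F)=\Phi(u,v,w,\theta)$ for some admissible $(u,v,w,\theta)$.
\end{lem}

\begin{proof}
The four entries of \eqref{eq:Phi} are invertible, so the condition is sufficient by Lemma~\ref{lem:gap}.

Conversely, let $F$ be a half-step walk. Then $a$ and $c$ are invertible and $a^*a+c^*c=\idty$, so the spectrum of $|a|$ lies in $(0,1)$. Put $\theta=\arccos|a|$, $u=a|a|^{-1}$ and $v=c|c|^{-1}$. Then $|c|=\sin\theta$, so the unitary $g=\diag(u,v)R(\theta)\in M_2(\Qloc)$ has the same first column as $q(F)$. Hence $g^*q(F)$ is a unitary in $M_2(\Qloc)$ whose first column has the entries $\idty$ and $0$. Orthogonality of its columns forces $g^*q(F)=\diag(\idty,w)$, and $w$ is then unitary.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:proof}

\subsection{Independent set of indices}

By Lemma~\ref{lem:gap}, the blocks of a half-step walk are Fredholm, and whether a unitary $F$ is a half-step walk depends only on $q(F)$. The entries of $I(F)$ are indices of Fredholm operators which depend norm continuously on $F$, and which change by compact operators when $F$ does. So (T1) gives part (1) of the theorem.

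Next we express the indices in the standard form. Since $\nu(\cos\theta)=\nu(\sin\theta)=\nu(-\idty)=0$, the entries of \eqref{eq:Phi} satisfy
\begin{equation}\label{eq:blockindices}
  \nu(a)=\nu(u),\qquad \nu(b)=\nu(u)+\nu(w),\qquad \nu(c)=\nu(v),\qquad \nu(d)=\nu(v)+\nu(w).
\end{equation}
Choosing a self-adjoint operator $\Theta$ with $q(\Theta)=\theta$ shows that $R(\theta)=q(R(\Theta))$ is the image of a unitary, and so has index zero. Therefore
\begin{equation}\label{eq:total}
  \fred{\Phi(u,v,w,\theta)}=\fred u+\fred v+\fred w=\fred b+\fred c .
\end{equation}
For a half-step walk the left side is $\fred F=0$, so $\fred C=-\fred B$. Thus $I(F)=(n_1,\dots,n_5)$ holds iff
\begin{equation}\label{eq:dictionary}
  \nu(u)=(n_1,n_3),\qquad \nu(v)=(-n_2,n_5),\qquad \nu(w)=(n_2-n_1,\,n_4-n_3).
\end{equation}
In passing, \eqref{eq:blockindices} gives the remaining relations of \cite{CGWW}, namely $\fred D=-n_1$ and $\fredP D=n_4+n_5-n_3$.

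\subsection{The generating example}

Fix $n=(n_1,\dots,n_5)\in\Ir^5$, and choose unitaries $u_0,v_0,w_0\in\Qloc$ with the values of $\nu$ prescribed in \eqref{eq:dictionary}. By \eqref{eq:total}, the unitary $\Phi(u_0,v_0,w_0,\pi/4)$ has index $n_1-n_2+(n_2-n_1)=0$. Lemma~\ref{lem:lift}(1) therefore provides a unitary $F_0$ on $\HH$ with
\begin{equation}\label{eq:F0}
  q(F_0)=\Phi(u_0,v_0,w_0,\pi/4).
\end{equation}
It is a half-step walk by Lemma~\ref{lem:standard}, and $I(F_0)=n$ by \eqref{eq:dictionary}. This proves part (2).

\subsection{Completeness}

For part (3) it suffices to join $F_0$ to an arbitrary half-step walk $F$ with $I(F)=n$. Write $q(F)=\Phi(u,v,w,\theta)$ as in Lemma~\ref{lem:standard}. By \eqref{eq:dictionary}, $\nu$ vanishes on $uu_0^*$, $vv_0^*$ and $w_0^*w$. So Lemma~\ref{lem:lift}(2) gives self-adjoint operators $X_1,X_2,X_3$, commuting with $P$, whose images $\xi_j=q(X_j)\in\Qloc$ satisfy
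\begin{equation}
  u=e^{i\xi_1}u_0,\qquad v=e^{i\xi_2}v_0,\qquad w=w_0e^{i\xi_3}.
\end{equation}
Put $X=\diag(X_1,X_2)$ and $Y=\diag(0,X_3)$. Then $q(e^{-iX}Fe^{-iY})=\Phi(u_0,v_0,w_0,\theta)$, which differs from \eqref{eq:F0} only in the angle. With $\delta=\theta-\pi/4$ and $m=\diag(\idty,w_0)$, the unitary $V=F_0^*e^{-iX}Fe^{-iY}$ therefore has the image
\begin{equation}
  q(V)=m^*R(\delta)\,m=e^{iz},\qquad\text{where}\qquad
  z=z^*=m^*\begin{pmatrix}0&i\delta\\-i\delta&0\end{pmatrix}m .
\end{equation}
Since $\norm z=\norm\delta<\pi/4$, the operator $V+\idty$ is Fredholm. By (T3), $-1$ is at most an isolated point of the spectrum of $V$, so $\Arg$ is continuous on this spectrum. By (T2), the self-adjoint operator $Z=\Arg V$ thus satisfies both $e^{iZ}=V$ and $q(Z)=\Arg e^{iz}=z$.

Now consider the norm continuous path of unitaries
\begin{equation}\label{eq:path}
  F_t=e^{itX}\,F_0\,e^{itZ}\,e^{itY},\qquad t\in[0,1].
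\end{equation}
It starts at $F_0$ and ends at $e^{iX}F_0Ve^{iY}=F$. From \eqref{eq:F0} and $q(e^{itZ})=m^*R(t\delta)\,m$ we get
\begin{equation}
  q(F_t)=\Phi\bigl(e^{it\xi_1}u_0,\;e^{it\xi_2}v_0,\;w_0e^{it\xi_3},\;\pi/4+t\delta\bigr).
\end{equation}
These data are admissible because $\norm{t\delta}<\pi/4$. By Lemma~\ref{lem:standard} every $F_t$ is a half-step walk. This proves part (3), and with it Theorem~\ref{thm:complete}.\qed

\section{Outlook}

The proof is quantitative. The generators $X,Y,Z$ have norm at most $\pi$, so the path \eqref{eq:path} has length at most $3\pi$. Any two half-step walks in the same class are thus joined by a path of length at most $6\pi$, however small their gaps and however large their eigenspaces at $\pm1$.

The lattice entered only through the splitting of $\LL$ into two infinite dimensional parts. One can replace it by a splitting into $N$ such parts, as for a junction of $N$ half-chains (compare \cite{CS2} for local unitaries), and let $\nu\in\Ir^N$ list the indices of the $N$ compressions. The same proof then labels the classes by the triples $(\nu(u),\nu(v),\nu(w))\in\Ir^{3N}$ whose entries sum to zero, i.e., by $3N-1$ free integers.

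As in \cite{CGWW}, the deformations are only essentially local. The logarithms used here need not preserve a finite jump length or translation invariance, so the argument does not decide the classification under these stronger constraints.

\end{document}
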